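\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\indeg}{\operatorname{indeg}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\ma}{\operatorname{ma}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sa}{\mathcal{S}}

\title{Additive functionals of preferential attachment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the growth rules for increasing trees are run with $m\ge2$ edges per new vertex, they produce graphs that have no decomposition into branches. We prove a general central limit theorem for these graphs, valid for every degree exponent. Its only hypotheses concern the change in the parameter when two random vertices are merged. For additive functionals with an arbitrary bounded local toll function we find a sharp threshold: all of them have linear variance and a normal limit if and only if the degree exponent exceeds $3$. As applications, we obtain log-normal laws for the numbers of spanning trees and of matchings, in particular in the Barab\'asi--Albert graph, and a central limit theorem for the Ising free energy at every temperature and field.
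\end{abstract}

\section{Introduction}

This paper is concerned with the fluctuations of parameters of randomly grown graphs. Graphs are finite and directed, loops and multiple edges are allowed, and distances and degrees ignore directions. The \emph{ball} $B_r(G,u)$ is the graph, rooted at $u$, formed by the edges with an endpoint at distance less than $r$ from $u$. We call a parameter \emph{additive} if
\begin{equation}\label{eq:add}
F(G)=\sum_{u}f(B_r(G,u))
\end{equation}
for some $r$ and some isomorphism-invariant \emph{toll function} $f$. We also treat parameters that are not of this form but behave in a similar way. The examples to keep in mind are
\begin{itemize}
\item the number of vertices of given degree, or with a given neighbourhood,
\item the logarithm of the number $\ma(G)$ of matchings,
\item the logarithm of the number $\st(G)$ of spanning trees,
\item the logarithm of the Ising partition function
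\[
Z_{\beta,\zeta}(G)=\sum_{\omega\in\{\pm1\}^{V(G)}}\exp\Big(\beta\sum_{xy\in E(G)}\omega_x\omega_y+\zeta\sum_x\omega_x\Big).
\]
\end{itemize}

The random graph $G_n$ depends on an integer $m\ge1$ and a real number $b$. It starts from the single vertex $1$. Each vertex $v=2,\dots,n$ then sends out $m$ edges, one at a time. An edge goes to $u<v$ with probability proportional to the current \emph{weight} $1+b\indeg(u)$. There are three admissible cases:
\begin{itemize}
\item For $b=0$ we have \emph{uniform attachment}. If $m=1$, this is the recursive tree.
\item For $b=1/\alpha>0$ we have \emph{preferential attachment}. The degrees follow a power law with exponent $2+1/(bm)$, and $bm=1$ is the Barab\'asi--Albert rule. If $m=1$, this is the generalised plane-oriented recursive tree.
\item For $b=-1/d$, with an integer $d>m$, every vertex has $d$ places for incoming edges. If $m=1$, this is the $d$-ary increasing tree.
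\end{itemize}

For $m=1$, general central limit theorems were proved by Holmgren and Janson \cite{HJ} and, for all three families, by Ralaivaosaona and Wagner \cite{RW}. Their toll functions may depend on an entire fringe subtree. Their methods use the recursive structure of the tree, which disappears when $m\ge2$. In that case, laws of large numbers follow from the local limit \cite{BBCS,GHHR}; see \cite{Lyons} for spanning trees and \cite{HR} for the Ising model. Fluctuations have, to our knowledge, only been determined for particular counts, such as vertices of given degree \cite{TM,BB} and triangles \cite{DT}. For the configuration model, by contrast, a general theorem on local statistics is available \cite{BR}.

Our substitute for the recursion is that weights are affine in the indegree. Once two vertices are merged, the future no longer depends on which of them received a given edge. An observation of this kind gives the concentration of degree counts in \cite{BRST}. We turn it into an exact formula for the martingale differences of any parameter, and combine it with a stabilisation argument in the spirit of Penrose and Yukich \cite{PY}. General toll functions are reached by truncation, as in \cite{HJ,RW}. This needs a separate variance bound, because a bounded toll function can be very sensitive to vertices of large degree.

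\section{The general central limit theorem}

Throughout, $m$ and an admissible $b$ are fixed. Let $F$ be a real, isomorphism-invariant function of graphs. Write $G/uv$ for the graph obtained by identifying $u$ and $v$ and keeping all edges. The \emph{merging cost} is
\[
M(G;u,v)=F(G/uv)-F(G),
\]
so that $M(G;u,u)=0$. Let $V,V'$ be independent uniform vertices of $G_n$, and put $M_n=M(G_n;V,V')$. Our conditions are:
\begin{itemize}
\item[(C1)] $\sup_n\E|M_n|^k<\infty$ for every $k$.
\item[(C2)] For every $\eta>0$ there are a radius $r$ and a function $\phi$ of pairs of unlabelled rooted graphs such that
\[
\limsup_{n\to\infty}\Prob\big(|M_n-\phi(B_r(G_n,V),B_r(G_n,V'))|>\eta\big)\le\eta .
\]
\end{itemize}
No rate of convergence is required in (C2).

\begin{theo}\label{thm:main}
If $F$ satisfies (C1) and (C2), then there is a constant $\sigma\ge0$ such that
\begin{equation}\label{eq:clt}
\Var F(G_n)=\sigma^2n+o(n)\qquad\text{and}\qquad
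\frac{F(G_n)-\E F(G_n)}{\sqrt n}\overset{d}{\longrightarrow}N(0,\sigma^2).
\end{equation}
\end{theo}

An additive functional can violate (C1) even if its toll function is bounded. The next theorem determines when this matters.

\begin{theo}\label{thm:local}
If $bm<1$, then every additive functional \eqref{eq:add} with a bounded toll function satisfies \eqref{eq:clt}. If $bm\ge1$, there is a bounded toll function with $r=2$ for which $\Var F(G_n)/n\to\infty$.
\end{theo}

The global parameters listed in the introduction are unaffected by this threshold.

\begin{theo}\label{thm:appl}
Let $m\ge2$ and $b\ge0$.
\begin{itemize}
\item[(a)] Both $\log\ma(G_n)$ and $\log\st(G_n)$ satisfy \eqref{eq:clt} with $\sigma>0$.
\item[(b)] For every $\beta>0$ and every real $\zeta$, $\log Z_{\beta,\zeta}(G_n)$ satisfies \eqref{eq:clt}. If $\zeta\ne0$, then $\sigma>0$. If $\zeta=0$, the mean spin correlation $\E\langle\omega_V\omega_{V'}\rangle$ converges, and $\sigma>0$ if and only if its limit is positive.
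\end{itemize}
\end{theo}

\begin{rem}
The parameters that satisfy (C1) and (C2) form a vector space, so any finite number of them are jointly asymptotically normal.
\end{rem}

\begin{rem}
We centre at the exact mean, and we obtain $\sigma$ as a limit, not in closed form. Condition (C1) alone gives $\Var F(G_n)=O(n)$. It holds for the independence number, for instance, for which we do not know whether (C2) is true.
\end{rem}

\section{Preliminaries}

Number the edges $i=1,\dots,m(n-1)$ in order of creation. Let $h_i$ be the head of edge $i$, let $\F_i=\sigma(h_1,\dots,h_i)$, and put $p_i(u)=\Prob(h_i=u\mid\F_{i-1})$. We write $h_i'$ for a second sample from $p_i$, conditionally independent of $G_n$ given $\F_{i-1}$. If edge $i$ has tail $v$, the total weight available to it is
\[
v-1+b(i-1)=(1+bm)v+O(1),
\]
and it is at least a positive constant times $v$. A \emph{weighted vertex} of $G_n$ is one chosen with probability proportional to its weight. A vertex is \emph{childless} if its indegree is $0$. Positive constants $c,C$ may change from line to line, but do not depend on $n$ or on the vertices involved.

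Let $D_t(u)$ be the degree of $u$ in $G_t$, and set $\chi=\max\{0,bm/(1+bm)\}$. Thus $\chi<1$, and $\chi<1/2$ exactly when $bm<1$.

\begin{lemma}\label{lem:deg}
For $\gamma>\chi$ and $k\ge1$ we have $\|D_t(u)\|_k\le C(t/u)^\gamma$ for all $u\le t$.
\end{lemma}

\begin{proof}
For $b<0$ the degrees are bounded. For $b\ge0$, fix $\eta>0$ and let $Z=\indeg(u)+z_0$. Choose $z_0$ so large that the weight of $u$ is at most $(b+\eta)Z$ and $(Z+1)^k-Z^k\le(1+\eta)kZ^{k-1}$. An edge with tail $v>u$ then multiplies $\E Z^k$ by at most
\[
1+\frac{(1+\eta)k(b+\eta)}{(1+bm)(v-2)+1}.
\]
Take the product over all such edges, and choose $\eta$ small.
\end{proof}

Choose $\gamma\in(\chi,1)$ and $p\in(1,2)$ with $\gamma p<1$. Then $\E\sum_uD_n(u)^p=O(n)$, and for every vertex set $S$,
\[
\sum_{u\in S}D_n(u)\le|S|^{1-1/p}\Big(\sum_uD_n(u)^p\Big)^{1/p}.
\]
Iterate this inequality, starting either from the at most $2mn/L$ vertices of degree greater than $L$, or from a single vertex. For every $r$ we obtain:
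\begin{itemize}
\item[(T)] The number of edges in the $r$-ball of a uniform or weighted vertex is tight.
\item[(S)] The maximum over $u$ of the probability, given $G_n$, that a uniform or weighted vertex is within distance $r$ of $u$ tends to $0$ in probability.
\end{itemize}

A \emph{kernel} is a real function $K(G;u,u')$. The next lemma transfers bounds from uniform pairs to the pairs that occur during the growth. Let $q$ be the exponent conjugate to $p$.

\begin{lemma}\label{lem:pairs}
For every kernel $K$ and every $k\ge1$,
\[
\frac1n\sum_i\E|K(G_n;h_i,h_i')|^k\le C\,\|K(G_n;V,V')\|_{kq}^k .
\]
\end{lemma}

\begin{proof}
We may take $k=1$. Let $t_j=\lceil n/2^j\rceil$, and consider the edges with tails in $(t_{j+1},t_j]$. At most $D_{t_j}(u)$ of them have head $u$, and each has $p_i(u')\le CD_{t_j}(u')/t_j$. By H\"older's inequality and Lemma~\ref{lem:deg}, they contribute at most
\[
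\frac{C}{nt_j}\sum_{u,u'\le t_j}\E\big[D_{t_j}(u)D_{t_j}(u')|K(G_n;u,u')|\big]
\le\frac{C}{nt_j}\,t_j^{2/p}n^{2/q}\,\|K(G_n;V,V')\|_q .
\]
The coefficient is $C(t_j/n)^{2/p-1}$. Its sum over the $j$ with $t_j\ge2$ is bounded, since $p<2$.
\end{proof}

We also need a dynamic form of the local convergence of \cite{BBCS}. We define laws $\pi_r$ and $\pi_r^*$ on finite rooted trees of height at most $r$ with directed edges. For $r=0$ both are concentrated on the one-vertex tree. For $r\ge1$, consider the following jump process on such trees. Each vertex $y$ of depth $\ell<r$ receives an edge from a new vertex $z$ at rate
\[
\frac{m(1+b\indeg(y))}{1+bm}.
\]
If $\ell+1<r$, then $z$ also sends edges to the roots of $m-1$ new independent trees with law $\pi^*_{r-\ell-2}$. Each vertex has an at most linear jump rate, so induction on the depth shows that the process does not explode. Let $P_t$ be its transition kernel.

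Let $\nu_r$ be the law of a root that sends edges to $m$ independent trees with law $\pi^*_{r-1}$. We set
\[
\pi_r=\int_0^1\nu_rP_{\log(1/s)}\,ds,\qquad
\pi_r^*(T)=\frac{1+b\indeg(\text{root of }T)}{1+bm}\,\pi_r(T).
\]
The following proof shows, in the same induction, that $\pi_r^*$ has total mass $1$.

\begin{lemma}\label{lem:dyn}
Let $r\ge0$.
\begin{itemize}
\item[(a)] Given $G_n$, the law of the $r$-ball of a uniform vertex converges to $\pi_r$, and that of a weighted vertex converges to $\pi_r^*$. The convergence is in total variation, in probability.
\item[(b)] Let $v/n\to e^{-t}$, and choose vertices $x,x'$ of $G_v$ without using the future of the process. Suppose that their $r$-balls $T,T'$ in $G_v$ have tight sizes and are disjoint trees with probability tending to $1$. Given $G_v,x,x'$, the law of their $r$-balls in $G_n$ is then within $o_{\Prob}(1)$ of $P_t(T,\cdot)\otimes P_t(T',\cdot)$ in total variation. The same holds for a single vertex.
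\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial.

For (b), stop when one of the balls has more than $L$ edges. Suppose that in $G_k$ they are disjoint trees with at most $L$ edges each. Vertex $k+1$ changes them only if it sends an edge to a vertex of depth less than $r$. Two such edges occur with probability $O(k^{-2})$. A single one goes to a given $y$ with probability $1/k$ times the rate above, up to $O(k^{-2})$.

In the latter case, the other $m-1$ heads are independent weighted vertices, up to $O(1/k)$ in total variation. By (S) and the induction hypothesis, they are at distance more than $2r$ from each other and from $x,x'$, and their balls of the relevant smaller radius have the prescribed law. The total variation error here is a function $\varepsilon_k$ of $G_k$ with $\E\varepsilon_k\to0$. One ball then makes the prescribed jump, the other is unchanged, and they remain disjoint trees.

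The stopped pair can therefore be coupled with the chain that, at step $k$, makes each jump of two independent copies of the process with probability $1/k$ times its rate. The coupling fails with probability
\[
\sum_{k=v}^nO\big((\E\varepsilon_k+1/k)/k\big)=o(1).
\]
Since $\sum_{k=v}^n1/k\to t$ and the process does not explode, (b) follows as $L\to\infty$.

For (a), fix $0<s<s'<1$ and follow the vertices $\lceil sn\rceil$ and $\lceil s'n\rceil$. By (S) and the induction hypothesis, the ball of each at its birth has asymptotic law $\nu_r$ given the past, and the second is born far from the first. By (b), their balls in $G_n$ have the limiting law $\nu_rP_{\log(1/s)}\otimes\nu_rP_{\log(1/s')}$. Integrating over $s$ and $s'$, we see that the proportion of vertices with ball $T$ has first and second moments tending to $\pi_r(T)$ and $\pi_r(T)^2$. This proves the claim for uniform vertices. The weight of the root is determined by $T$, so the weighted proportion tends to $\pi_r^*(T)$. No mass is lost, by (T).
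\end{proof}

For $b\ge0$ we use two well-known constructions of $G_n$.

\emph{Copying.} Give each vertex a \emph{token} of weight $1$ and each edge a token of weight $b$. The \emph{age} $|t|$ of a token $t$ is the label of its vertex, or of the tail of its edge. Independently for all $i$, edge $i$ with tail $v$ selects a \emph{parent} $a(i)$ among the tokens of the vertices $u<v$ and the edges $j<i$. The selection is proportional to weight, and we call its law $\rho_i$. Following parents from a token leads to a vertex, its \emph{root}. The head of an edge is its root.

\emph{Urns} \cite{BBCS}. Put $\psi_1=1$. For $k\ge2$, put $\psi_k=1/k$ if $b=0$, and let the $\psi_k$ be independent $\mathrm{Beta}(\alpha,(k-1)(\alpha+m))$ variables if $b=1/\alpha$. Given $\psi$, each edge marks each vertex $k$ below its tail independently with probability $\psi_k$. Its head is the largest vertex that it marks.

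To check this for $b>0$, let $d_k$ be the indegrees of an outcome and let $s_k=d_1+\dots+d_k$. The growth rule gives the outcome a probability proportional to $\prod_k\Gamma(\alpha+d_k)$. Integration over $\psi_k$ gives a constant times $\Gamma(\alpha+d_k)\Gamma((k-1)\alpha+s_{k-1})/\Gamma(k\alpha+s_k)$, and the product of these factors telescopes to the same expression.

For every fixed positive integer $j$ we have
\begin{equation}\label{eq:psi}
\|\psi_k\|_j=O(1/k),\qquad \E(1-\psi_k)^j=1-j(1-\chi)/k+O(k^{-2}).
\end{equation}

\begin{lemma}\label{lem:paths}
Let $b\ge0$ and $\chi<\gamma<1/2$. Put $w(x)=(n/x)^\gamma$, and let $\Phi_r(x)$ be the sum of $w(y)$ over all $y$ within distance $r$ of $x$ in $G_n$. Then $\E\Phi_r(x)\le Cw(x)$, and the variables $\Phi_r(V)$, $n\ge1$, are uniformly integrable.
\end{lemma}

\begin{proof}
For $x<y$ put $\kappa(x,y)=\kappa(y,x)=x^{-\chi}y^{\chi-1}$. Given $\psi$, an edge with tail $y$ has head $x$ with probability $\psi_x\prod_{x<k<y}(1-\psi_k)$. By \eqref{eq:psi}, every $L^j$ norm of this quantity is $O(\kappa(x,y))$. H\"older's inequality shows that distinct vertices $x_0,\dots,x_\ell$, $\ell\le r$, form a path with probability at most $C\prod_j\kappa(x_{j-1},x_j)$. Since $\chi<\gamma<1-\chi$, we have $\sum_y\kappa(x,y)w(y)\le Cw(x)$. This gives the first claim.

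Now fix $\gamma'\in(\gamma,1/2)$. For $z\le\varepsilon n$ we have $w(z)\le\varepsilon^{\gamma'-\gamma}(n/z)^{\gamma'}$. Splitting a path at such a vertex, we find that the paths which meet $[1,\varepsilon n]$ contribute $O(\varepsilon^{\gamma'-\gamma})$ to $\E\Phi_r(V)$.

The other paths lie in the graph induced on $(\varepsilon n,n]$. There $w$ is bounded, and so are all moments of the degrees. In any graph, the sum over $x$ of the squared number of walks of length $\ell\ge1$ from $x$ is the number of walks of length $2\ell$. This is at most $\sum_x\deg(x)^{2\ell}$, by H\"older's inequality along a stationary random walk. Hence the contribution of these paths is bounded in $L^2$ for each $\varepsilon$.
\end{proof}

\section{The variance}

For a kernel $K$ and a vertex $u$ with $p_i(u)>0$, define
\[
A_i^K(u,u')=\E[K(G_n;u,u')\mid\F_{i-1},\,h_i=u],\qquad
X_i^K=\E\big[A_i^K(h_i',h_i)-A_i^K(h_i,h_i')\bigm|\F_i\big].
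\]
The pair $(h_i,h_i')$ is exchangeable given $\F_{i-1}$. Hence the $X_i^K$ are martingale differences, and $\|X_i^K\|_k\le2\|K(G_n;h_i,h_i')\|_k$. Lemma~\ref{lem:pairs} gives
\begin{equation}\label{eq:X}
\sum_i\E|X_i^K|^k\le Cn\,\|K(G_n;V,V')\|_{kq}^k .
\end{equation}

\begin{lemma}\label{lem:merge}
For every parameter $F$ with merging cost $M$,
\[
\E[F(G_n)\mid\F_i]-\E[F(G_n)\mid\F_{i-1}]=X_i^M .
\]
\end{lemma}

\begin{proof}
Let $u\ne u'$ be possible heads of edge $i$. Their combined weight is $2+b(\indeg(u)+\indeg(u'))$, which is a function of the merged graph. So from step $i$ on, the merged graph is a Markov chain in its own right. It starts from the same state whether $h_i=u$ or $h_i=u'$. With $e(u)=\E[F(G_n)\mid\F_{i-1},h_i=u]$, the two conditional expectations of $F(G_n/uu')$ therefore give
\[
e(u)+A_i^M(u,u')=e(u')+A_i^M(u',u).
\]
This is trivially true for $u=u'$ as well. Put $u=h_i$ and average over $u'=h_i'$.
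\end{proof}

Let $Y_v^K$ be the sum of the $X_i^K$ over the edges with tail $v$, and put
\[
Q_n[K]=\frac1n\sum_{v=2}^n\E\big[(Y_v^K)^2\bigm|G_{v-1}\big].
\]

\begin{lemma}\label{lem:Q}
Under (C1) and (C2), $Q_n[M]$ converges in $L^1$ to a constant $\sigma^2$.
\end{lemma}

\begin{proof}
First let $K(G;u,u')=\phi(B_r(G,u),B_r(G,u'))$ with $\phi$ bounded. Fix $s\in(0,1)$ and let $v=\lceil sn\rceil$. Let $T_1,\dots,T_m$ be the $r$-balls in $G_{v-1}$ of the heads of the edges of $v$. Let $i$ be the $j$-th of these edges, and let $T'$ be the $r$-ball of $h_i'$ in $G_{v-1}$.

Up to $O(1/v)$ in total variation, each of these $m+1$ vertices is a weighted vertex of $G_{v-1}$, whatever the earlier choices were. By (S) and Lemma~\ref{lem:dyn}(a), their balls are asymptotically disjoint independent trees with law $\pi_r^*$, given $G_{v-1}$. When they are disjoint trees, $B_r(G_v,h_i)$ is a fixed function of $T_1,\dots,T_m$, and $B_r(G_v,h_i')=T'$. By Lemma~\ref{lem:dyn}(b), $\E[K(G_n;h_i,h_i')\mid G_v,h_i']$ is thus a fixed bounded function of $T_1,\dots,T_m,T'$, up to $o_{\Prob}(1)$. Averaging over the last $m-j$ heads gives
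\[
A_i^K(h_i,h_i')=g_{s,j}(T_1,\dots,T_j,T')+o_{\Prob}(1),
\]
where $g_{s,j}$ is bounded and does not depend on $n$. By exchangeability, the same holds for $A_i^K(h_i',h_i)$ with $T_j$ and $T'$ interchanged.

Averaging over $h_i'$ and summing over $j$, we get $Y_v^K=y_s(T_1,\dots,T_m)+o_{\Prob}(1)$ for a fixed bounded function $y_s$. All quantities involved are bounded, so
\[
Q_n[K]\longrightarrow\int_0^1\!\!\int y_s^2\,d(\pi_r^*)^{\otimes m}\,ds\qquad\text{in }L^1 .
\]

Next, $\sqrt{Q_n[\,\cdot\,]}$ is a seminorm for every outcome. By \eqref{eq:X},
\begin{equation}\label{eq:semi}
\big\|\sqrt{Q_n[M]}-\sqrt{Q_n[K]}\big\|_2\le(\E Q_n[M-K])^{1/2}\le C\,\|M_n-K(G_n;V,V')\|_{2q}.
\end{equation}
Take $\phi$ from (C2) and truncate it to $[-\Lambda,\Lambda]$. The upper limit of the last norm is then at most
\[
2\sup_n\|M_n\mathbf 1_{|M_n|>\Lambda}\|_{2q}+\eta+2\Lambda\eta^{1/(2q)} .
\]
By (C1), this is arbitrarily small if we choose first $\Lambda$ and then $\eta$. Hence $\sqrt{Q_n[M]}$ converges in $L^2$ to a constant.
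\end{proof}

Merging costs are too crude for a general bounded toll function. A vertex of degree $D$ can have a cost of order $D$, and the square of this cost is charged once for each of its edges, which gives $D^3$. The next bound charges only $D^2$. The proof makes the graph independent of one ball by a small modification, as in a Stein coupling \cite{CR}.

\begin{lemma}\label{lem:cov}
In the setting of Lemma~\ref{lem:paths}, let $F$ be given by \eqref{eq:add} with $|f|\le1$. Then
\[
\Var F(G_n)\le Cn\,\E\big[|f(B_r(G_n,V))|\,\Phi_{r+1}(V)\big],
\]
where $C$ does not depend on $f$.
\end{lemma}

\begin{proof}
Construct $G=G_n$ by copying, and fix $u$. Let $I$ be the vertex set of $B_r(G,u)$, and let $\Sa$ be the set of tokens whose root lies in $I$. Let $\mathcal B$ be the $\sigma$-field generated by $\Sa$ and the parents of the edges in $\Sa$. Every edge of the ball belongs to $\Sa$, so the ball is $\mathcal B$-measurable. If the other edges choose any parents outside $\Sa$, the ball and $\Sa$ stay the same. Hence, given $\mathcal B$, the parents of the edges $i\notin\Sa$ are independent, with laws $\rho_i$ conditioned to avoid $\Sa$.

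Let $a''$ be an independent copy of $a$. Call an edge $i\notin\Sa$ \emph{switched} if $a''(i)\in\Sa$. Put $a'(i)=a''(i)$ if $i\in\Sa$ or $i$ is switched, and $a'(i)=a(i)$ otherwise. Given $\mathcal B$, the $a'(i)$ are independent with laws $\rho_i$. The graph $G'$ that they define is thus a copy of $G$ independent of $\mathcal B$, and
\[
\operatorname{Cov}\big(f(B_r(G,u)),F(G)\big)=\E\big[f(B_r(G,u))(F(G)-F(G'))\big].
\]
Let $N$ be the number of vertices whose $r$-balls in $G$ and $G'$ differ. We claim that
\begin{equation}\label{eq:N}
\E[N\mid\mathcal B]\le C\,W,\qquad\text{where } W=\sum_{t\in\Sa}w(|t|).
\end{equation}
Since $|F(G)-F(G')|\le2N$ and $W\le(m+1)\Phi_{r+1}(u)$, the lemma then follows by summing over $u$.

Let $\Sa'$ consist of $\Sa$ and all its descendants under $a'$. The edges outside $\Sa'$ have the same chains of parents under $a$ and $a'$, so they form a common subgraph $G^\circ$ of $G$ and $G'$. Every vertex counted by $N$ is within $G^\circ$-distance $r$ of an endpoint, in $G$ or in $G'$, of an edge of $\Sa'$.

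Suppose that an edge descends from $t\in\Sa$ under $a'$. Its tail and its head in $G'$ are both within $G'$-distance $2$ of the vertex $|t|$. By Lemma~\ref{lem:paths} for $G'$, these endpoints, together with the vertices of $I$, contribute at most $CW$ to \eqref{eq:N}.

It remains to treat the heads in $G$ of the edges of $\Sa'\setminus\Sa$. Follow the $a$-parents of such an edge. The chain avoids $\Sa$ and must leave $\Sa'$, which it can only do from a switched edge $j$. The head in question is then the root of $a(j)$ in $G'$. Let $y$ be the largest tail of an edge $j$ with $\rho_j(\Sa)>1/2$, and put $y=0$ if there is none.

Switched edges with tail at most $y$ lead to roots below $y$. For $y>0$ they contribute at most $C\sum_{x\le y}w(x)\le Cy\,w(y)$. This is at most $CW$, because $\Sa$ contains at least $cy$ tokens of age at most $y$.

Now let $j\notin\Sa$ have tail $v>y$. Given $\mathcal B$, the event that $j$ is switched and $a(j)=t'$ has probability at most $2\rho_j(\Sa)\rho_j(t')$. It is independent of $(a'(i))_{i\ne j}$. These variables determine the graph obtained from $G'$ by deleting $j$ and its descendants. This graph contains $G^\circ$ when $j$ is switched, and in it the root of $t'$ is within distance $1$ of $|t'|$. By Lemma~\ref{lem:paths}, edge $j$ contributes at most
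\[
C\rho_j(\Sa)\sum_{t'}\rho_j(t')w(|t'|)\le C\,\#\{t\in\Sa:|t|\le v\}\,\frac{w(v)}v .
\]
Since $\sum_{v\ge x}w(v)/v\le Cw(x)$, summation over $j$ completes the proof of \eqref{eq:N}.
\end{proof}

Finally, we give a criterion for $\sigma>0$. For $\mathbf x=(x_1,\dots,x_m)$, let $\Delta(G;\mathbf x)$ be the change in $F$ when a new vertex with edges to $x_1,\dots,x_m$ is added to $G$. An \emph{extension} of $G_k$ is a graph obtained from it by a sequence of such additions.

\begin{lemma}\label{lem:pos}
Let $b\ge0$ and assume (C1). Suppose that there are constants $c,C>0$ such that, for all large $k$, the graph $G_k$ determines a set $\mathcal P_k$ of pairs $(\mathbf x,\mathbf x')$ of $m$-tuples of its vertices with the following properties.
\begin{itemize}
\item[(i)] $\E|\mathcal P_k|\ge ck^{2m}$.
\item[(ii)] For each pair one can designate at most $C$ childless vertices of $G_k$ so that $\Delta(G;\mathbf x)-\Delta(G;\mathbf x')\ge c$ for every extension $G$ in which they remain childless.
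\end{itemize}
Then $\liminf\Var F(G_n)/n>0$.
\end{lemma}

\begin{proof}
Construct $G_n$ by copying. Resample the parents of the $m$ edges of $v$, call the result $\tilde G_n$, and put $\nabla_v=F(G_n)-F(\tilde G_n)$. Resampling one parent moves some edges from $h_i$ to $h_i'$. It leaves $G_n/h_ih_i'$ unchanged, and so changes $F$ by a difference of two merging costs. By Lemma~\ref{lem:pairs}, $\sum_v\E\nabla_v^4=O(n)$.

Let $E_v$ be the event that the old and the new heads of $v$ form a pair in $\mathcal P_{v-1}$. All weights are at least $1$, so $\Prob(E_v)\ge c'>0$ by (i). Let $\mathcal G_v$ be generated by the parents of the edges with tail at most $v$, together with the resampled parents. Exposing the parents vertex by vertex gives
\[
\Var F(G_n)=\frac12\sum_v\E\big[\E[\nabla_v\mid\mathcal G_v]^2\big]\ge\frac12\sum_v\big(\E[\nabla_v\mathbf 1_{E_v}]\big)^2 .
\]

Let $v>(1-\varepsilon)n$, and condition on $\mathcal G_v$ and $E_v$. With probability $1-O(\varepsilon)$, no edge with tail above $v$ selects a token of age $v$ or the token of a designated vertex. In that case $G_n-v=\tilde G_n-v$ is an extension as in (ii), so $\nabla_v\ge c$. Hence
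\[
\E[\nabla_v\mathbf 1_{E_v}]\ge cc'-O(\varepsilon)-O(\varepsilon^{3/4})\|\nabla_v\|_4 .
\]
The average of $\|\nabla_v\|_4$ over these $v$ is $O(\varepsilon^{-1/4})$. For a small fixed $\varepsilon$, the average of the left side is therefore at least $cc'/2$, and the lemma follows.
\end{proof}

\section{The central limit theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:merge}, $F(G_n)-\E F(G_n)=\sum_vY_v^M$ is a sum of martingale differences. By Lemma~\ref{lem:Q}, the sum of their conditional variances, divided by $n$, converges in $L^1$ to $\sigma^2$. This gives the formula for the variance. By \eqref{eq:X} and (C1), $\sum_v\E(Y_v^M)^4=O(n)$, which implies the Lindeberg condition. The martingale central limit theorem with a constant limiting variance \cite[Section 3.2]{HH} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $bm<1$ and $|f|\le1$. Define $F_L$ by keeping in \eqref{eq:add} only the vertices $z$ for which $B_{r+1}(G,z)$ has at most $L$ edges.

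Merging $u$ and $v$ changes the term of $z$ only if $z$ is within distance $r$ of one of them. If the term is nonzero before or after merging, then in that graph all vertices within distance $r$ of $z$ have at most $L$ incident edges. The number of such $z$ is bounded in terms of $L$ and $r$, so $F_L$ has a bounded merging cost. This cost is determined by the $(2r+1)$-balls of $u$ and $v$ whenever they are disjoint. By (S), Theorem~\ref{thm:main} applies to $F_L$, with some constant $\sigma_L$.

If $b<0$, then $F(G_n)=F_L(G_n)$ for large $L$, and we are done. If $b\ge0$, apply Lemma~\ref{lem:cov}, with radius $r+1$, to $F-F_L$. Its toll function vanishes on balls with at most $L$ edges. By (T) and the uniform integrability in Lemma~\ref{lem:paths},
\[
\lim_{L\to\infty}\sup_n\frac1n\Var\big(F(G_n)-F_L(G_n)\big)=0 .
\]
It follows that $\sigma_L$ converges to some $\sigma$, and that \eqref{eq:clt} holds for $F$.

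Now let $bm\ge1$, so that $\chi\ge1/2$. Let $f$ count the edges leaving the root whose head has indegree divisible by $3$. Then $0\le f\le m$, and $F(G_n)=\sum_xd_x\mathbf 1_{3\mid d_x}$, where $d_x$ is the indegree of $x$.

We use the urn construction. Given $\psi$, $d_x$ is a sum of independent indicators, with mean $m\psi_x\sum_{x<y\le n}\prod_{x<k<y}(1-\psi_k)$. By \eqref{eq:psi}, the product divided by its expectation is an $L^2$-bounded martingale in $y$. That expectation, multiplied by $(y/x)^{1-\chi}$, has a limit that is bounded below uniformly in $x$. Hence $d_x/n^\chi$ converges in probability to a function $\xi_x$ of $\psi$, with $\E\xi_x\ge cx^{-\chi}$.

Group the vertices into pairs $\{x,x+1\}$ with $x$ odd. Condition on $\psi$ and on the pair containing each head. The contributions of the pairs to $F(G_n)$ are now independent. The sum $d_x+d_{x+1}$ is fixed, and $d_x$ is a constant plus a binomial variable whose success probability lies in $(0,1)$ and does not depend on $n$. On $\{\xi_x>0\}$, the residue of $d_x$ modulo $3$ is therefore asymptotically uniform.

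For the residue $0$ the pair contributes at least $d_x$, and for at least one other residue it contributes $0$. Its conditional variance is thus at least $(\xi_x^2/9+o_{\Prob}(1))n^{2\chi}$. By Fatou's lemma,
\[
\liminf_{n\to\infty}n^{-2\chi}\Var F(G_n)\ge c\sum_{x\text{ odd}}x^{-2\chi}.
\]
The right side is positive if $\chi>1/2$ and infinite if $\chi=1/2$.
\end{proof}

\section{Some applications}

\subsection{Subgraphs with prescribed degrees}

Fix a connected graph $H$ and a number $d_x$ for each of its vertices. Let $F(G)$ count the copies of $H$ in which every $x$ has degree $d_x$ in $G$. Each vertex lies in boundedly many copies, so the merging cost is bounded. It is determined by two balls of fixed radius when these are disjoint. By Theorem~\ref{thm:main}, all these counts are jointly asymptotically normal, for all $m$ and $b$. If $H$ is a single vertex, we recover the normality of degree counts \cite{BB}.

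The remaining subsections prove Theorem~\ref{thm:appl}, so from now on $m\ge2$ and $b\ge0$. By Lemma~\ref{lem:dyn}, childless vertices have a positive limiting proportion. For every $L$, so do the vertices with at least $L$ distinct childless neighbours.

\subsection{The number of matchings}

Let $p_G(u)=\ma(G-u)/\ma(G)$. The recursion of Heilmann and Lieb \cite{HL} reads
\begin{equation}\label{eq:HL}
p_G(u)=\Big(1+\sum_{uy\in E(G)}p_{G-u}(y)\Big)^{-1}
\end{equation}
for loopless $G$. In particular, $p_G(u)\ge1/(1+\deg u)$. For $u\ne v$, the matchings of $G/uv$ are the matchings of $G$ that do not cover both $u$ and $v$. For $F=\log\ma$ we therefore have
\[
M(G;u,v)=\log\big(p_G(u)+p_G(v)-p_G(u)p_{G-u}(v)\big)\in[-\log(1+\deg u),0],
\]
which gives (C1). For (C2) we use the inequality
\begin{equation}\label{eq:swap}
\sum_{v\ne u}|p_G(v)-p_{G-u}(v)|\le1 .
\end{equation}
To see it, take independent uniform matchings of $G$ and $G-u$. A vertex $v$ covered by exactly one of them is an end of an alternating path. Exchanging the matchings along this path reverses their roles at $v$ and preserves probability, unless the other end is $u$. At most one $v$ is in that position.

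By \eqref{eq:swap}, we may replace $p_{G_n-V}(V')$ by $p_{G_n}(V')$ with mean error $O(1/n)$. Again by \eqref{eq:swap}, deleting all vertices of degree greater than $L$ changes $p_{G_n}(V)$ by $O(1/L)$ in mean. In the remaining graph, each step of \eqref{eq:HL} contracts errors in $\log p$ by a factor $L/(L+1)$. So $p$ is determined to any accuracy by a large ball. Together with the lower bound on $p$, this proves (C2).

We have $\Delta(G;\mathbf x)=\log(1+\sum_jp_G(x_j))$. If $x_1$ is childless, then $p_G(x_1)\ge1/(m+1)$. If each $x_j'$ has $L$ childless neighbours, then $p_G(x_j')\le(m+1)/L$. For large $L$, Lemma~\ref{lem:pos} applies to these pairs, and $\sigma>0$.

\subsection{The number of spanning trees}

Let $R$ denote effective resistance, with unit resistors on the edges; see \cite{LP} for the facts about electrical networks used below. Only connected graphs occur. For $F=\log\st$, Kirchhoff's formula gives $M(G;u,v)=\log R(u,v)$ when $u\ne v$.

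\emph{Condition (C1).} Walk from $x$ to vertex $1$, always along a uniformly chosen outgoing edge. This defines a unit flow. Its energy is the expected number of edges shared by two independent such walks. Let $\mathcal E$ be the mean of this energy given $\psi$.

Expose the marks of the urn construction in decreasing order of the vertices. This shows that the two walks enter $k$ along different edges with probability at most $\psi_k^2$. Any other common vertex is $x$ or the head of a shared edge. A common vertex is followed by a shared edge with probability at most $1/m$. Hence
\[
m\,\mathcal E\le1+\mathcal E+\sum_k\psi_k^2 .
\]
Since $m\ge2$, Thomson's principle and \eqref{eq:psi} give $\E R(x,1)\le C$. Thus $\E R(V,V')\le C$. As $R(u,v)\ge1/\deg u$ for $u\ne v$, (C1) follows.

\emph{Condition (C2).} We first show that large sets expand, a property that is also used for attachment graphs in \cite{ABS}.

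\begin{lemma}\label{lem:exp}
For $0<\varepsilon<1/4$ there is $c>0$ such that, with probability tending to $1$, $G_n$ has a vertex set $U$ with $|U|\ge(1-\varepsilon)n$ and
\[
\sum_{\{x,y\}\subseteq U}|g(x)-g(y)|\le\frac nc\sum_{xy\in E(G_n)}|g(x)-g(y)|\qquad\text{for every real function }g .
\]
\end{lemma}

\begin{proof}
Suppose that some $2$-colouring has at least $\varepsilon n$ vertices of each colour and fewer than $cn$ bichromatic edges. Let $X$ consist of vertex $1$ and the tails of these edges. There are at most $e^{\delta n}$ choices for $X$ and its colours, where $\delta\to0$ as $c\to0$. Fix one of them.

The colouring is now determined as the graph grows, since every other vertex has the colour of its first head. During the last $\varepsilon n/2$ steps, both colours must already have at least $\varepsilon n/2-1$ vertices. At such a step, the second head has the other colour with probability at least $c'=\varepsilon/(3+3bm)$. Our choice therefore succeeds with probability at most $(1-c')^{\varepsilon n/2-cn-2}$. For small $c$, the union bound shows that with probability tending to $1$, every set $S$ with $\varepsilon n\le|S|\le(1-\varepsilon)n$ has at least $cn$ boundary edges.

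Among the sets $A$ with $|A|\le(1-\varepsilon)n$ and at most $c|A|$ boundary edges, take a largest one. Then $|A|<\varepsilon n$; let $U$ be its complement. If $S\subseteq U$ and $|S|\le n/2$, comparison with $A\cup S$ shows that at least $c|S|$ edges join $S$ to $U\setminus S$. This proves the inequality for indicator functions. The general case follows by integrating over level sets.
\end{proof}

Let $\mathbf L$ be the Laplacian of $G_n$ and $\mathbf L^+$ its pseudoinverse. For $0<\lambda<1$, join every vertex to an extra vertex, the ground, by a conductance $\lambda$. Write $\mathbf G=(\mathbf L+\lambda)^{-1}$. The resistance from $x$ to the ground is $g_\lambda(x)=\mathbf G(x,x)$, and the resistance between $x$ and $y$ becomes
\begin{equation}\label{eq:Rl}
R_\lambda(x,y)=g_\lambda(x)+g_\lambda(y)-2\mathbf G(x,y)\le R(x,y).
\end{equation}
Spreading a unit flow evenly over a connected set of $\lceil\lambda^{-1/2}\rceil$ vertices shows that $g_\lambda\le2\lambda^{-1/2}$ for large $n$. Hence
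\[
\sum_{xy\in E(G_n)}(R-R_\lambda)(x,y)=\operatorname{tr}\mathbf L(\mathbf L^+-\mathbf G)=\lambda\operatorname{tr}\mathbf G-1\le2\sqrt\lambda\,n .
\]
On vectors with sum zero, $\mathbf L^+-\mathbf G$ is positive semidefinite. So there is a centred Gaussian vector $g$ with $\Var(g(x)-g(y))=(R-R_\lambda)(x,y)$. Apply Lemma~\ref{lem:exp} to $g$ and take expectations. By the Cauchy--Schwarz inequality, the average of $\sqrt{R-R_\lambda}$ over the pairs in $U$ is $O(\lambda^{1/4}/c)$. Since $\varepsilon$ is arbitrary,
\begin{equation}\label{eq:RR}
\lim_{\lambda\to0}\limsup_{n\to\infty}\Prob\big(R(V,V')-R_\lambda(V,V')>\eta\big)=0\qquad\text{for every }\eta>0 .
\end{equation}

The entries of $\mathbf G$ are nonnegative and its rows sum to $1/\lambda$, so $\E\mathbf G(V,V')=1/(\lambda n)$. Moreover, $\lambda g_\lambda(x)$ is the probability that the walk from $x$ with unit rate on each edge is at $x$ at an independent exponential time of rate $\lambda$. Started from $V$, this walk is stationary and makes at most $2m/\lambda$ jumps on average. Computing $g_\lambda(V)$ inside $B_r(G_n,V)$ therefore causes a mean error of at most $2m/(\lambda^2r)$. Together with \eqref{eq:Rl}, \eqref{eq:RR} and $R(u,v)\ge1/\deg u$, this proves (C2).

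\emph{Positivity.} By \eqref{eq:Rl}, $2\E g_\lambda(V)\le\E R(V,V')+2/(\lambda n)$. Also $\pi_r^*\ge\pi_r/(1+bm)$. So there are $c_0,C_0>0$, independent of $\lambda$, with the following property for all large $r$: in a tree with law $\pi^*_{r-2}$, the resistance from the root to the ground is at most $C_0$ with probability at least $c_0$.

In the process defining $\pi_r$, the root makes at least $L$ jumps with a positive probability that does not depend on $r$. Each jump brings an independent tree of this kind at distance $2$. Hence $g_\lambda(V)\le(2+C_0)/L$ with a limiting probability that is bounded below uniformly in $\lambda$. Given $\eta>0$, choose first $L$ large and then $\lambda$ small. By \eqref{eq:Rl} and \eqref{eq:RR}, $m$ independent uniform vertices $x_1',\dots,x_m'$ have all pairwise resistances at most $\eta$ with probability bounded below. This property persists in every extension.

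Classify the spanning trees by the set of edges that they use at a new vertex. In $e^{\Delta(G;\mathbf x)}$, each single edge contributes $1$, and each pair contributes the resistance between its heads. By Kirchhoff's formula and Rayleigh monotonicity, a larger set contributes at most a product of such resistances. Thus $e^{\Delta(G;\mathbf x')}\le m+2^m\eta$ for $\eta\le1$. On the other hand, $e^{\Delta(G;\mathbf x)}\ge m+1/m$ if $x_1$ is childless and $x_2\ne x_1$. For small $\eta$, Lemma~\ref{lem:pos} gives $\sigma>0$. This completes the proof of Theorem~\ref{thm:appl}(a).

\subsection{The Ising free energy}

By symmetry we may assume $\zeta\ge0$. Write $\langle\cdot\rangle_\zeta$ for the Gibbs expectation, and put $\theta=\tanh\beta$. By the Griffiths inequalities, expectations of products of spins are nonnegative, increase with $\zeta$, and increase when edges are added. For $u\ne v$,
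\[
M(G;u,v)=\log\langle\mathbf 1_{\omega_u=\omega_v}e^{-\zeta\omega_u}\rangle_\zeta\in[-\zeta-\log2,\ \zeta],
\]
so (C1) holds. The expectation is an affine function of $\langle\omega_u\rangle_\zeta$, $\langle\omega_v\rangle_\zeta$ and $\langle\omega_u\omega_v\rangle_\zeta$.

Suppose first that $\zeta>0$. On any finite tree of height at most $r$, the root magnetisations with free and with plus boundary conditions at depth $r$ differ by at most $C(\beta,\zeta)/r$; see \cite[Lemma 3.1]{DGH}, which builds on \cite{DM}. If the $r$-balls of $u$ and $v$ are disjoint trees, each of our three expectations lies between its values under these two boundary conditions. This proves (C2). It also shows that $c_n(\zeta)=\E\langle\omega_V\omega_{V'}\rangle_\zeta$, computed in $G_n$, converges to the square of the limiting mean magnetisation.

For $\zeta=0$ we use the growth process once more. Adding a vertex with heads $\mathbf x$ multiplies $Z_{\beta,\zeta}$ by
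\begin{equation}\label{eq:ising}
\Big\langle2\cosh\Big(\zeta+\beta\sum_j\omega_{x_j}\Big)\Big\rangle_\zeta
=2\cosh^m\!\beta\sum_{S\subseteq\{1,\dots,m\}}\frac{e^\zeta+(-1)^{|S|}e^{-\zeta}}2\,\theta^{|S|}\Big\langle\prod_{j\in S}\omega_{x_j}\Big\rangle_\zeta .
\end{equation}
Every term increases with $\zeta$. For $\zeta\le1$, the logarithm of \eqref{eq:ising} therefore exceeds its value at zero field by at least $c(\langle\omega_{x_1}\omega_{x_2}\rangle_\zeta-\langle\omega_{x_1}\omega_{x_2}\rangle_0)$. The law of the first two heads dominates a constant times the uniform law. Summing over the steps, we obtain
\[
\sum_{k<n}\big(c_k(\zeta)-c_k(0)\big)\le C\,\E\log\frac{Z_{\beta,\zeta}(G_n)}{Z_{\beta,0}(G_n)}\le C\zeta n .
\]
For fixed $\zeta\in(0,1)$ and large $n$, some $k\in[(1-\sqrt\zeta)n,n)$ thus has $c_k(\zeta)-c_k(0)\le C\sqrt\zeta$. Monotonicity in the graph gives $c_n(0)\ge(k/n)^2c_k(0)$. Since $c_n(\zeta)$ converges,
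\begin{equation}\label{eq:zero}
\limsup_{n\to\infty}\E\big|\langle\omega_V\omega_{V'}\rangle_\zeta-\langle\omega_V\omega_{V'}\rangle_0\big|
=\limsup_{n\to\infty}\big(c_n(\zeta)-c_n(0)\big)\le C\sqrt\zeta .
\end{equation}
Hence (C2) holds at zero field for every $\beta$, and $c_n(0)$ has a limit $c_\infty$. If $c_\infty=0$, then $M_n\to-\log2$ in probability. A constant kernel $K$ has $Q_n[K]=0$, so \eqref{eq:semi} gives $\sigma=0$.

In the remaining cases we use Lemma~\ref{lem:pos}. The left side of \eqref{eq:ising} is at most $2\cosh(\zeta+m\beta)$. If $x_1'$ is childless and $x_2'\ne x_1'$, their spins differ with probability bounded below. The value for $\mathbf x'$ then falls short of this maximum by a constant. It thus suffices to find, with probability bounded below, tuples $\mathbf x$ whose spins are nearly surely all positive (if $\zeta>0$) or all equal (if $\zeta=0$). These properties persist in extensions by the Griffiths inequalities.

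If $\zeta>0$, a vertex with $L$ distinct neighbours has magnetisation at least $\tanh(L\theta\tanh\zeta)$, which is enough.

Finally, let the field be zero and $c_\infty>0$. In any auxiliary field $\zeta>0$, the limiting mean magnetisation is at least $\sqrt{c_\infty}$. So there is $c_0>0$, independent of $\zeta$, such that for large $r$ a tree with law $\pi^*_{r-2}$ has root magnetisation at least $c_0$ with probability at least $c_0$. Attach $L$ such trees at distance $2$, as in the previous subsection. This shows that $\langle\omega_V\rangle_\zeta\ge\tanh(L\theta^2c_0)$ with a limiting probability that is bounded below uniformly in $\zeta$. Correlations are at least products of magnetisations. Choosing $L$ large and then $\zeta$ small in \eqref{eq:zero}, we obtain the required tuples at zero field. This completes the proof of Theorem~\ref{thm:appl}.

\begin{thebibliography}{99}
\small
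\bibitem{ABS} Y.~Alimohammadi, C.~Borgs and A.~Saberi. Locality of random digraphs on expanders. \emph{Ann. Probab.} 51, 2023.
\bibitem{BB} S.~Baldassarri and G.~Bet. Asymptotic normality of degree counts in a general preferential attachment model. arXiv:2102.07570.
\bibitem{BR} A.~D. Barbour and A.~R\"ollin. Central limit theorems in the configuration model. \emph{Ann. Appl. Probab.} 29, 2019.
\bibitem{BBCS} N.~Berger, C.~Borgs, J.~T. Chayes and A.~Saberi. Asymptotic behavior and distributional limits of preferential attachment graphs. \emph{Ann. Probab.} 42, 2014.
\bibitem{BRST} B.~Bollob\'as, O.~Riordan, J.~Spencer and G.~Tusn\'ady. The degree sequence of a scale-free random graph process. \emph{Random Structures Algorithms} 18, 2001.
\bibitem{CR} L.~H.~Y. Chen and A.~R\"ollin. Stein couplings for normal approximation. arXiv:1003.6039.
\bibitem{DM} A.~Dembo and A.~Montanari. Ising models on locally tree-like graphs. \emph{Ann. Appl. Probab.} 20, 2010.
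\bibitem{DT} P.~S. Dey and G.~Terlov. Limiting distributions of triangle counts in linear preferential attachment models. arXiv:2605.28776.
\bibitem{DGH} S.~Dommers, C.~Giardin\`a and R.~van der Hofstad. Ising models on power-law random graphs. \emph{J. Stat. Phys.} 141, 2010.
\bibitem{GHHR} A.~Garavaglia, R.~S. Hazra, R.~van der Hofstad and R.~Ray. Universality of the local limit of preferential attachment models. arXiv:2212.05551.
\bibitem{HH} P.~Hall and C.~C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
\bibitem{HL} O.~J. Heilmann and E.~H. Lieb. Theory of monomer-dimer systems. \emph{Comm. Math. Phys.} 25, 1972.
\bibitem{HR} R.~van der Hofstad and R.~Ray. Ising model on preferential attachment models. arXiv:2504.04007.
\bibitem{HJ} C.~Holmgren and S.~Janson. Limit laws for functions of fringe trees for binary search trees and random recursive trees. \emph{Electron. J. Probab.} 20, 2015.
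\bibitem{Lyons} R.~Lyons. Asymptotic enumeration of spanning trees. \emph{Combin. Probab. Comput.} 14, 2005.
\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{PY} M.~D. Penrose and J.~E. Yukich. Central limit theorems for some graphs in computational geometry. \emph{Ann. Appl. Probab.} 11, 2001.
\bibitem{RW} D.~Ralaivaosaona and S.~Wagner. Additive functionals of $d$-ary increasing trees. In \emph{Proceedings of AofA 2016}.
\bibitem{TM} T.~Tsukiji and H.~Mahmoud. A limit law for outputs in random recursive circuits. \emph{Algorithmica} 31, 2001.
\end{thebibliography}

\end{document}
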